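# One polygon family for a whole pleating variety: a short proof of Elzenaar's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elzenaar's main theorems give algebraically varying fundamental domains on semi-algebraic neighbourhoods of rational pleating varieties, and a countable cover of the quasiconformal deformation space by such sets. We give a short proof based on two observations. First, a tiling of the domain of discontinuity survives a deformation for as long as each single tile stays a simple polygon. Second, a convex sector can be crossed by a straight segment, however large the twist. The second observation also strengthens the result: one combinatorial type of domain serves on a neighbourhood of the whole pleating variety.

## 1. The theorem

Let $G<\mathrm{PSL}_2(\mathbb C)$ be a non-elementary, torsion-free, geometrically finite Kleinian group with domain of discontinuity $\Omega\neq\emptyset$. The surface $\Omega/G$ has finitely many components, each of finite type and negative Euler characteristic. Consider the real algebraic set
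$$R=\{\rho\in\mathrm{Hom}(G,\mathrm{PSL}_2(\mathbb C)) : \operatorname{tr}^2\rho(\gamma)=4\text{ for all parabolic }\gamma\in G\}.$$
Let $Q\subset R$ consist of the representations $\gamma\mapsto f\gamma f^{-1}$, where $f$ is a quasiconformal homeomorphism of $\hat{\mathbb C}$. Its quotient by conjugation is the deformation space $\mathrm{QH}(G)$. For $\rho\in Q$ the group $\rho(G)$ is geometrically finite, and we write $\Omega_\rho$ for its domain of discontinuity.

Let $\Lambda$ be the bending lamination of the convex core of $\mathbb H^3/G$, without its measure, drawn on $\Omega/G$. We treat a flat core as two-sided and do not count cusps as leaves. The lamination is *rational* if it is a finite, possibly empty, union of closed curves. The *pleating variety* $P$ is the set of $\rho\in Q$ for which some orientation-preserving $\rho$-equivariant homeomorphism $\Omega\to\Omega_\rho$ carries $\Lambda$ to the bending lamination of $\rho(G)$, up to isotopy.

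Call a function of $\rho$ *algebraic* if it is continuous, semi-algebraic, and locally given by a formula in the matrix entries using field operations, complex conjugation and square roots of non-zero quantities. A *polygon family* on $Y\subset Q$ is a finite list of circular-arc polygons $T_1(\rho),\dots,T_r(\rho)$, for $\rho\in Y$, such that:

- their union is a fundamental domain for $\rho(G)$ on $\Omega_\rho$;
- their vertices, and the circles carrying their sides, are algebraic functions of $\rho$;
- their sides are paired in a fixed pattern by the $\rho$-images of fixed elements of $G$.

**Theorem.**

**(a)** *Suppose $\Lambda$ is rational. Then $P$ is semi-algebraic, and there is an open, conjugation-invariant, semi-algebraic set $Y\subset R$ with $P\subset Y\subset Q$ which carries a polygon family. For $\rho\in P$, the interior of each polygon is an explicit intersection of at most seven round discs.*

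**(b)** *For any $\Lambda$, the set $Q$ is a countable union of connected open semi-algebraic subsets of $R$, each of which contains the identity representation and carries a polygon family.*

### Previous results and what is new

Keen and Series described the pleating varieties of the Maskit and Riley slices [KS1, KS2]. Elzenaar, Martin and Schillewaert found semi-algebraic neighbourhoods of them in the Riley slice [EMS]. The general result is due to Elzenaar [E, Main Theorems 1 and 2], stated precisely, for rational laminations, as Theorems 6.7 and 6.12 there. I know of no other proof.

The Theorem contains these results. The "$\Lambda$-circle chains" of [E] are a group-theoretic way of prescribing the bending lamination. Our sets project to open, hence full-dimensional, semi-algebraic subsets of $\mathrm{QH}(G)$, and they pull back under any algebraic parameterisation $t\mapsto G(t)\in R$. So (a) gives both Main Theorems. Applying (b) to one group for each maximal rational lamination that occurs gives the cover of Theorem 6.12, indexed by laminations and integers. In fact one lamination suffices.

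There are three gains.

1. **The proof is shorter.** It needs no graph of peripheral subgroups, pencils of circles, coarse holonomy or twisting construction. It checks neither angle sums nor overlaps between different tiles. It uses nothing about groups on the boundary of $\mathrm{QH}(G)$.
2. **No subdivision is needed.** The proof in [E] divides $P$ into countably many pieces, each with its own side pairings and its own neighbourhood. We use different polygons and need only one piece.
3. **The cover is proved directly.** In [E] it is deduced from the density of rational pleating varieties. Density alone does not suffice, since a neighbourhood of a dense set need not be the whole space. We do not use density, and we do not claim that the particular sets in (a) cover $Q$.

The open-and-closed method follows [KS2] and [E], and deforming a structure tile by tile is the idea behind the Ehresmann–Thurston principle. The lunes and spiralling triangles of §3 are Thurston's [T]. The descent in Lemma 4 is modelled on Delaunay's lemma that a locally Delaunay triangulation is Delaunay.

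### Results used

Besides textbook facts on quasiconformal maps, convex hulls and pairs of pants, we use the following.

**(M1) Stability** [M, Proposition 9.1]. If $\rho_0\in Q$, every $\rho\in R$ near $\rho_0$ equals $w_\rho\rho_0w_\rho^{-1}$ for a quasiconformal $w_\rho$. As $\rho\to\rho_0$, these maps can be chosen with dilatation tending to $1$, so that $w_\rho\to\mathrm{id}$ uniformly on the sphere.

**(M2) Extension** [M, Theorem 8.1]. If $\rho,\rho'\in Q$, a $K$-quasiconformal homeomorphism $\Omega_\rho\to\Omega_{\rho'}$ conjugating $\rho$ to $\rho'$ extends quasiconformally to the sphere. The extension is $K$-quasiconformal because the limit set has zero area [A].

**(SA)** [BPR, Chapters 2 and 5]. A set defined by a first-order formula in polynomial inequalities is semi-algebraic. A semi-algebraic set has finitely many components, and they are semi-algebraic.

Marden's two theorems also underlie [E, Theorem 2.2]. They give no control over the size or shape of a neighbourhood in $Q$.

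## 2. Tilings persist while each tile stays simple

A small neighbourhood of a puncture of $\Omega/G$ lifts to horodiscs in $\Omega$. The stabiliser of each has a parabolic generator $h$ such that the horodisc is an upper half-plane in any Möbius coordinate with $h(\zeta)=\zeta+1$. For any parabolic, we call such a coordinate a *cusp coordinate*. A *ray at $h$* is an upward vertical half-line in it.

A *tiling* is a $G$-invariant, locally finite decomposition of $\Omega$ into vertices, edges and tiles, finitely many modulo $G$, with the following properties.

- Each edge is a compact circular arc or a ray.
- Each tile is a Jordan domain bounded by finitely many edges. Either all of them are compact, or exactly two are rays, at the same $h$. In the second case we count the fixed point of $h$ as a point of the curve $\partial T$, but not as a vertex or a point of the tile $T$.
- Consecutive edges of a tile leave their common vertex in different directions.

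Tilings exist. Remove horocyclic neighbourhoods of the punctures from $\Omega/G$ and triangulate the rest. Replace the interior edges by inscribed chains of short circular arcs, and add a ray at each vertex on a horocycle.

Fix a tiling. Since $G$ is torsion-free and acts freely on $\Omega$, it acts freely on vertices, edges and tiles. Mark all vertices and, equivariantly, one interior point of each compact edge. Give every edge three *control points*: its marked points if it is compact, and $v,hv,h^2v$ if it is the ray at $h$ starting from $v$.

Choose representatives of the $n$ orbits of marked points. A point $z=(\rho,x)\in R\times\hat{\mathbb C}^n$ prescribes images $x$ for these representatives, and hence $\rho$-equivariantly for all marked points. Suppose the control points of each edge have distinct images. Define $m_z$ on that edge to be the Möbius map taking the control points to their images. On a ray at $h$ this map conjugates $h$ to the parabolic $\rho(h)$, so in cusp coordinates it is a translation.

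Call $z$ **admissible** if $m_z$ is defined and, for each tile $T$, it is injective on $\partial T$ and keeps the two directions at each vertex of $T$ distinct. Then $m_z(\partial T)$ is an oriented Jordan curve, and we write $T_z$ for the polygon on its left. Only one tile from each orbit needs checking. So by (SA) the set $Z$ of admissible points is semi-algebraic.

Call $z\in Z$ **geometric** if $\rho\in Q$ and $m_z$ extends to a $\rho$-equivariant homeomorphism $\Omega\to\Omega_\rho$ taking each tile $T$ onto $T_z$. Let $Z^*$ be the set of geometric points. It contains the *base point*, at which $\rho=\mathrm{id}$ and no marked point moves.

**Lemma 1.** *The set $Z$ is open in $R\times\hat{\mathbb C}^n$. Fix $z_0=(\rho_0,x_0)\in Z$ and a tile $T$. For $z$ near $z_0$ there are $2$-quasiconformal homeomorphisms $u_z$ of the sphere such that*
$$u_z\circ m_{z_0}=m_z\ \text{ on }\partial T,\qquad u_z\to\mathrm{id}\ \text{ uniformly as }z\to z_0.$$
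*If $T$ has rays at $h$, then $\sup|u_z(\zeta)-\zeta|\to0$ in cusp coordinates for $\rho_0(h)$ and $\rho(h)$ that depend continuously on $z$.*

*Proof.* If $T$ has rays, use such cusp coordinates. Otherwise use a fixed coordinate in which $m_{z_0}(\partial T)$ is bounded. On this curve write $m_z m_{z_0}^{-1}=\mathrm{id}+\varepsilon_z$.

On each compact edge, $\varepsilon_z\to0$ in $C^1$. On each ray, $\varepsilon_z$ is a constant tending to $0$. Any two edges either meet only at non-zero angles or are a positive distance apart. Hence the supremum and the Lipschitz constant of $\varepsilon_z$ both tend to $0$.

Extend $\varepsilon_z$ to the plane keeping these two properties, by applying McShane's Lipschitz extension to its real and imaginary parts and truncating. Then $u_z=\mathrm{id}+\varepsilon_z$ is an orientation-preserving homeomorphism whose bi-Lipschitz constant tends to $1$. In particular $m_z$ is injective on $\partial T$. The other conditions for admissibility are clearly open. ∎

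**Proposition 2.** *$Z^*$ is a union of components of $Z$. In particular it is open and semi-algebraic.*

*Proof.* Fix one tile from each orbit, and apply Lemma 1 to each of them.

*$Z^*$ is open.* Let $z_0\in Z^*$, and put $\Omega_0=\Omega_{\rho_0}$ and $S=\Omega_0/\rho_0(G)$. For $z=(\rho,x)$ near $z_0$, define $f:\Omega_0\to\hat{\mathbb C}$ to be $u_z$ on each chosen tile $T_{z_0}$, and extend it by $f\rho_0(\gamma)=\rho(\gamma)f$. The definitions agree along edges, where $f=m_zm_{z_0}^{-1}$. Circular arcs are removable, so $f$ is quasiregular. By (M1), $\rho\in Q$. The quasiregular map
$$g=w_\rho^{-1}\circ f$$
commutes with $\rho_0(G)$, and it tends to the identity uniformly on the chosen tiles as $z\to z_0$.

We claim that for $z$ near $z_0$, the map $g$ takes $\Omega_0$ into itself and induces a proper map $\bar g:S\to S$. The chosen tiles form a compact subset of $\Omega_0$ together with finitely many vertical half-strips, so only the half-strips need attention.

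In cusp coordinates, choose $c$ with $\{\operatorname{Im}\zeta\ge c\}\subset\Omega_0$. The map $w_\rho^{-1}$ commutes with $\zeta\mapsto\zeta+1$, so it is a homeomorphism of the cylinder $\mathbb C/\mathbb Z$. It tends to the identity on compact sets. Thus for $z$ near $z_0$ it takes $\{\operatorname{Im}\zeta\ge c+1\}$ into $\{\operatorname{Im}\zeta\ge c\}$ and preserves the upper end. Also $u_z$ moves points by less than $1$. So $g$ takes the part of the half-strip above height $c+2$ into $\Omega_0$, and takes points tending to the puncture to points tending to the puncture. This proves the claim.

A proper quasiregular map of surfaces is a finite branched covering. Since $g$ is near the identity on the chosen tiles, $\bar g$ maps each component of $S$ to itself. On a component with Euler characteristic $\chi$, the Riemann–Hurwitz formula reads
$$\chi=d\chi-b,$$
where $d\ge1$ is the degree and $b\ge0$ is the total branching. As $\chi<0$, we get $d=1$. So $\bar g$ is a homeomorphism. So is $g$, because $\rho_0(G)$ acts freely on $\Omega_0$. Therefore $f=w_\rho g$ is a homeomorphism $\Omega_0\to\Omega_\rho$ taking each $T_{z_0}$ onto $T_z$, and $z\in Z^*$.

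*$Z^*$ is closed in $Z$.* Let $z_j=(\rho_j,x_j)\in Z^*$ tend to $z_0\in Z$. We may assume that Lemma 1 applies to every $z_j$. The maps $u_{z_j}u_{z_1}^{-1}:T_{z_1}\to T_{z_j}$ fit together equivariantly into $4$-quasiconformal homeomorphisms
$$\phi_j:\Omega_{\rho_1}\to\Omega_{\rho_j}.$$
By (M2) these extend to $4$-quasiconformal maps of the sphere. On a chosen tile they converge to the injective map $u_{z_1}^{-1}$. Hence a subsequence converges uniformly to a quasiconformal homeomorphism $\phi$.

In the limit, $\phi\rho_1\phi^{-1}=\rho_0$ and $\phi\, m_{z_1}=m_{z_0}$. So $\rho_0\in Q$, and $\phi$ carries $\Omega_{\rho_1}$ onto $\Omega_{\rho_0}$ and each $T_{z_1}$ onto $T_{z_0}$. Thus $z_0\in Z^*$. ∎

**Corollary 3.** *Let $U\subset R$ be open and semi-algebraic, and let $x:U\to\hat{\mathbb C}^n$ be algebraic. Then*
$$Y(x)=\{\rho\in U:(\rho,x(\rho))\in Z^*\}$$
*is open in $R$, semi-algebraic and contained in $Q$, and it carries a polygon family.*

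*Proof.* The first assertions follow from Proposition 2. For the family, take the polygons $T_{(\rho,x(\rho))}$, with one $T$ from each orbit. If $\gamma$ pairs two sides in the original tiling, then $\rho(\gamma)$ pairs their images. ∎

Each part of the Theorem now comes down to choosing a tiling and a function $x$.

## 3. Proof of (a)

### The tiling

Extend $\Lambda$ to a geodesic pants decomposition of the convex core boundary, and pull it back to $\Omega$ by the nearest-point retraction [EM]. This cuts $\Omega$ into *pants regions* and *lunes*.

A pants region $N$ is the Nielsen region of its stabiliser $\Pi$ in a round disc $D$. The quotient $N/\Pi$ is a hyperbolic pair of pants, possibly with cusps. Along each boundary geodesic of $N$ lies a lune, and beyond it lies another pants region $N'\subset D'$. In a suitable coordinate,
$$
\begin{gathered}
D=\{0<\arg\zeta<\pi\},\qquad D'=\{\theta<\arg\zeta<\pi+\theta\},\\
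\text{lune}=\{\tfrac\pi2\le\arg\zeta\le\tfrac\pi2+\theta\},
\end{gathered}\tag{1}
$$
with $N$ in the half $\arg\zeta\le\frac\pi2$ of $D$ and $N'$ in the half $\arg\zeta\ge\frac\pi2+\theta$ of $D'$. Here $\theta\in[0,\pi]$ is the bending angle. It is zero exactly for the curves added to $\Lambda$.

Cut each pair of pants into two ideal triangles, each with one corner running out each of the three ends [T, §3.9]. Their lifts fill the interior of $N$. Given an ideal vertex $a$, take a coordinate in which $D$ is the upper half-plane and $a=\infty$. The sides ending at $a$ are vertical lines over points
$$\dots<s_0<s_1<s_2<\dots,$$
and the stabiliser of $a$ in $\Pi$ is generated by an affine map $A$ with $As_j=s_{j+2}$. At a cusp, $A$ is a translation. At a boundary geodesic we choose the direction of spiralling so that the coordinate can be taken as in (1). Then $A\zeta=k\zeta$ with $k>1$, and all $s_j$ are positive.

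Put
$$p_j=s_j+i\,(s_{j+2}-s_j).\tag{2}$$
These points lie on an $A$-invariant line $\ell$. At a cusp $\ell$ is horizontal. Otherwise it passes through $0$ with slope $k-1$. There are three kinds of tile.

**Hexagons.** Over $[s_j,s_{j+1}]$ the height of $\ell$ exceeds $s_{j+1}-s_j$. So the corner that $\ell$ cuts off the triangle $(s_j,s_{j+1},\infty)$ lies in the horodisc $\operatorname{Im}\zeta>s_{j+1}-s_j$. The three such horodiscs of an ideal triangle are mutually tangent and disjoint. Cutting off all three corners therefore leaves a hexagon.

**Half-strips.** At a cusp, each corner is a vertical half-strip, which we take as a tile.

**Trapezoids.** At a boundary geodesic, the corners at $a$ together with half of the lune fill the sector between $\ell$ and the half-line from $0$ through
$$q=i\,e^{i\theta/2}s_0.\tag{3}$$
This sector has angle $\frac\pi2+\frac\theta2-\arctan(k-1)<\pi$, so it is convex. The segment $[p_0,q]$ and its images under the powers of $A$ are parallel. They cut the sector into the translates of the trapezoid with vertices $p_0,p_1,p_2,Aq,q$, where the angle at $p_1$ is flat.

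We make these choices on one side of one lune in each orbit. On the other side we use that side's own coordinate and its own $p_0$, but *the same point $q$*. By convexity the segment joining them lies in that side's sector, however far apart they are. This is why twisting plays no role.

These tiles form a tiling. Each compact edge is straight in one of the coordinates used, and we mark its Euclidean midpoint in such a coordinate.

### The function $x$

The points $a$ and $s_j$ are attracting or parabolic fixed points of definite elements of $G$. The origin in (1) is the repelling fixed point of $A$. Let $s'$ be the point playing the role of $s_0$ for $N'$. It has argument $\pi+\theta$ in (1), so
$$e^{i\theta}=-\frac{s'/s_0}{|s'/s_0|}.\tag{4}$$

For $\rho\in R$, replace each of these fixed points by the corresponding fixed point in $\rho(G)$. Use coordinates with $a=\infty$ and, when $A$ is hyperbolic, with the repelling fixed point of $\rho(A)$ at $0$. Define $\theta\in(-\frac\pi2,\frac{3\pi}2)$ by (4). Define the images of the marked points by (2), (3) and taking midpoints. The results do not depend on the remaining freedom in the coordinates.

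Modulo $G$ there are finitely many formulas. They make sense provided that the loxodromic and parabolic elements involved keep their types, certain pairs of points stay distinct, and the right side of (4) is not $-i$. These conditions define an open semi-algebraic set $U\subset R$, on which the formulas give an algebraic map $x:U\to\hat{\mathbb C}^n$.

Put $Y=Y(x)$. The formulas commute with conjugation, so $Y$ is conjugation-invariant. By Corollary 3, it remains to study $P$.

### The pleating variety

Let $F$ be the set of $\rho\in R$ such that:

1. each $\rho|_\Pi$ is conjugate to the holonomy of a hyperbolic structure on the pair of pants $N/\Pi$, with the same cusps;
2. the angle given by (4) lies in $(0,\pi]$ for the curves of $\Lambda$, and is $0$ for the added curves.

The set $F$ is semi-algebraic. Indeed, let $B,C$ generate $\Pi$, with $B$, $C$ and $BC$ peripheral. By Fricke's theorem [Go], condition 1 says that $\rho(B),\rho(C)$ have lifts to $\mathrm{SL}_2(\mathbb C)$ whose traces, and the trace of whose product, lie in $(-\infty,-2]$, with the value $-2$ exactly at cusps.

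For $\rho\in F$, each $\rho(\Pi)$ preserves two discs. Let $D_\rho$ be the one that gives the pair of pants its original orientation, and let $N_\rho\subset D_\rho$ be the Nielsen region. By (4), neighbouring regions are placed as in (1), which also defines a lune between them. So the construction above cuts these regions and lunes into hexagons, half-strips and trapezoids. Hence $\rho\in U$, the point $z=(\rho,x(\rho))$ is admissible, and these polygons are the $T_z$. At this stage different polygons might overlap.

**Lemma 4.** $P=F\cap Y$.

*Proof.* Let $\rho\in P$. Carry the pants decomposition to the convex core boundary of $\rho(G)$ by the homeomorphism in the definition of $P$, and straighten it. It contains the bending lamination. So $\Omega_\rho$ is cut into pants regions and lunes, with stabilisers $\rho(\Pi)$ and with the same adjacencies and orientations as in $\Omega$. Thus $\rho\in F$, and the $T_z$ tile $\Omega_\rho$ in the same pattern as the original tiles. Extending $m_z$ equivariantly over the tiles shows that $z\in Z^*$.

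Conversely, let $\rho\in F\cap Y$. The pants regions and lunes for $\rho$ then have union $\Omega_\rho$. We drop their subscripts and claim that *every disc $D$ lies in $\Omega_\rho$*.

Give each disc its hyperbolic metric. There are finitely many pairs of pants, so there is $\delta>0$ such that distinct boundary geodesics of any pants region are at least $\delta$ apart.

A point $y\in D\setminus N$ lies beyond some boundary geodesic of $N$, at distance $d=d_D(y,N)$ from it. In the coordinate (1), $\arg y=\frac\pi2+\alpha$ with $0<\alpha<\frac\pi2$, and $d$ is an increasing function of $\alpha$. If $\alpha\le\theta$, then $y$ lies in the lune. Otherwise $y$ lies in $D'$, on the same side as $N'$ of the geodesic $\arg\zeta=\frac\pi2+\theta$. It makes angle $\alpha-\theta$ with that geodesic, so its distance from it is at most $d$. Then either $y\in N'$, or $y$ lies beyond a different boundary geodesic of $N'$, in which case
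$$d_{D'}(y,N')\le d-\delta.$$
Repeating this step, we reach a lune or pants region containing $y$ after finitely many steps. This proves the claim.

The discs $\{\varphi<\arg\zeta<\pi+\varphi\}$ with $0\le\varphi\le\theta$ lie in the union of $D$, $D'$ and the lune, so they too lie in $\Omega_\rho$. All these discs therefore bound support planes of the convex hull of the limit set. The plane over $D$ contains the convex hull of the limit set of $\rho(\Pi)$, and the intermediate planes contain the geodesic from $0$ to $\infty$.

Consequently the nearest-point retraction maps each $N$ isometrically into a plane, and maps each lune to a geodesic along which the exterior angle is $\theta$. These images cover the convex hull boundary. By condition 2, the bending lamination is the image of $\Lambda$ under the homeomorphism extending $m_z$. So $\rho\in P$. ∎

Thus $P$ is semi-algebraic and contained in $Y$. For $\rho\in P$, the interior of a hexagon is the intersection of $D_\rho$, three discs bounded by the sides of its triangle, and three discs bounded by the lines $\ell$. A trapezoid needs four discs and a half-strip needs three. This proves (a). ∎

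## 4. Proof of (b)

Fix any tiling. Fix also a sequence of subdivisions of its edges, in which the compact edges become uniformly short and the rays start arbitrarily high. Lengths along the original rays are measured in cusp coordinates. Mark the midpoints of the compact edges.

For each subdivision, consider the maps $x:R\to\mathbb C^n$ whose real and imaginary parts are polynomials with rational coefficients in the real coordinates of $R$. Whenever $Y(x)$ contains $\mathrm{id}$, take its component containing $\mathrm{id}$. By Corollary 3 this gives countably many sets of the required kind. We show that each $\rho_1\in Q\setminus\{\mathrm{id}\}$ lies in one of them.

**A path in $Q$.** Let $\rho_1$ be conjugation by $f_1$. The induced map $\Omega/G\to\Omega_{\rho_1}/\rho_1(G)$ is isotopic to a diffeomorphism that is conformal near the punctures. By (M2) we may assume that $f_1$ induces this diffeomorphism. Let $\mu$ be its Beltrami coefficient.

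By [AB] there is a path $f_t$, $0\le t\le1$, from $\mathrm{id}$ to $f_1$, of quasiconformal maps with coefficients $t\mu$. On $\Omega$ they are diffeomorphisms, continuous in $t$ in the $C^1$ topology on compact sets. Let $\rho_t\in Q$ be conjugation by $f_t$.

We may take $t\mapsto\rho_t$ to be injective. Indeed, since $\rho_1\ne\mathrm{id}$, the map $f_1$ moves the attracting fixed point $\xi$ of some loxodromic element. The maps $f_t$ are normalised by prescribing the paths of three points, and we let $f_t(\xi)$ run along a simple arc.

**A path in $Z^*$.** In cusp coordinates, $f_t$ is conformal on a fixed upper half-plane and commutes with $\zeta\mapsto\zeta+1$. So, uniformly in $t$,
$$f_t(\zeta)=\zeta+c_t+O(e^{-2\pi\operatorname{Im}\zeta}),\qquad f_t'(\zeta)=1+O(e^{-2\pi\operatorname{Im}\zeta}).$$

For a given subdivision, let $x_t$ list the $f_t$-images of the representative marked points, and put $z_t=(\rho_t,x_t)$. On a compact edge, $m_{z_t}$ is the Möbius map agreeing with $f_t$ at the two ends and the midpoint. On a ray, it is the translation agreeing with $f_t$ at the starting point. Hence, along our sequence of subdivisions, $m_{z_t}-f_t\to0$ in $C^1$ along the edges of each tile $T$, uniformly in $t$.

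As in Lemma 1, the Lipschitz constant of this difference on $\partial T$ tends to $0$, while the maps $f_t|_{\partial T}$ are uniformly bi-Lipschitz. So for a fine enough subdivision every $z_t$ is admissible. Since $z_0$ is the base point, Proposition 2 gives $z_t\in Z^*$ for all $t$.

**A polynomial.** As $Z^*$ is open, we may perturb the path $x_t$ so that no coordinate passes through $\infty$. Since $t\mapsto\rho_t$ is injective, $x_t$ is a continuous function on the compact arc $\{\rho_t\}\subset R$. By the Weierstrass approximation theorem, some polynomial map $x$ with rational coefficients satisfies $(\rho_t,x(\rho_t))\in Z^*$ for all $t$. The whole arc lies in $Y(x)$, so $\rho_1$ lies in the component of $Y(x)$ containing $\mathrm{id}$. This proves (b). ∎

## 5. Two remarks

**Effectivity.** Each $Y(x)$ is a union of components of the explicit set $\{\rho\in U:(\rho,x(\rho))\in Z\}$. As in [E], inequalities for it come from quantifier elimination and selection of components. In (b) it suffices to use those $x$ for which $(\mathrm{id},x(\mathrm{id}))$ lies in the component of $Z$ containing the base point. So if $G$ and the tiling are given by algebraic numbers, the algorithms of [BPR] enumerate the cover. This gives a semi-algorithm for membership of $Q$.

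**Choice of domain.** Any choice of one tile from each orbit gives a polygon family. Choosing along a spanning forest of the dual graph gives one connected piece for each component of $\Omega/G$. Alternatively, one can make the side pairings generate $G$, as in [E, Theorem 6.7]. Let $\gamma_1,\dots,\gamma_l$ generate $G$, and put $\gamma_0=1$. Slice one trapezoid or half-strip into consecutive tiles $T_0,\dots,T_l$, placing the new vertices at fixed fractions along its edges. Take the tiles $\gamma_jT_j$ as representatives. The side pairings then include every $\gamma_j\gamma_{j-1}^{-1}$.
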